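\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{{\it Proof.\/}}{$\Box$\vskip 0.08in}
\newenvironment{proofth}{{\it Proof of the theorem.\/}}{$\Box$\vskip 0.08in}
\newenvironment{remark}{{\it Remark.\/}}{\vskip 0.08in}
\newenvironment{example}{{\it Example.\/}}{\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kh}{\operatorname{kh}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}
\begin{center}
{\huge Sharpness of the spanning tree bound\\[0.08in] for Khovanov homology}
\\[0.2in]
Claude. Autonomous unpublished manuscript \\[0.2in]
\end{center}
\begin{abstract}
\noindent Replace the edges of a $3$-connected plane graph of first Betti number
$b$ by bands with at least $N$ half twists, of arbitrary signs, so as to form an
orientable surface. We prove that the Khovanov homology of the boundary has rank
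at least $(N/C)^b$, where $C$ is an absolute constant. For $N$ above an absolute
threshold, this proves the Champanerkar--Kofman--Purcell volume inequality for
these links.
\end{abstract}

\ \\
\begin{Large}{\bf Introduction}\end{Large} \bigskip

\noindent S.~Wehrli \cite{we}, and independently A.~Champanerkar and I.~Kofman
\cite{ck}, showed that the reduced Khovanov complex of a connected link diagram
retracts onto a complex with one generator for each spanning tree of the black
graph. The number of spanning trees is therefore an upper bound for the
dimension $\kh(L)$ of reduced rational Khovanov homology. For an alternating
diagram the bound is attained. For other diagrams the generators may cancel, and
it is hard to show that many of them survive.

One reason to want such a lower bound is the correlation between $\log\kh$ and
hyperbolic volume which M.~Khovanov observed in \cite{kh}, following experiments
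of N.~Dunfield. A.~Champanerkar, I.~Kofman and J.~Purcell \cite{ckp1}
conjectured that every hyperbolic knot satisfies
\begin{equation}\label{ckp}
\vol(L)<2\pi\log\kh(L),
\end{equation}
and they asked the same question for knot Floer homology \cite{ckp2}. The
results in this direction known to us use hypotheses which prevent cancellation.
O.~Dasbach and X.-S.~Lin \cite{dl}, A.~Stoimenow \cite{st} and S.~Burton
\cite{bu} treat alternating links. D.~Futer, E.~Kalfagianni and J.~Purcell
\cite{fkp} estimate the volume of highly twisted links with arbitrary signs, but
need adequacy to compare it with the Jones polynomial.

In this paper, we make no assumption on the signs. Let $G$ be a $3$-connected
plane graph with first Betti number $b$. Replace each edge by a band with at
least $N$ and at most $N^+$ half twists, in either direction. If the resulting
surface is orientable, we prove that its boundary $L$ satisfies
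\begin{equation}\label{main}
(N/C)^b\;\leq\;\kh(L)\;\leq\;\#\{\mbox{spanning trees}\}\;\leq\;(8N^+)^b.
\end{equation}
The new inequality is the first one. Its point is that $C$ does not depend on
$G$ and that no choice of twist numbers is excluded. For most choices the
determinant of $L$ is already large, but on every $G$ there are choices for
which it is zero. It follows that (\ref{ckp}) holds for these links, and for
their knot Floer homology, as soon as $N$ exceeds an absolute constant. We do
not settle (\ref{ckp}) in general. Even for non-orientable surfaces of the above
kind, we obtain (\ref{main}) only with a threshold for $N$ which depends on $b$
and $N^+/N$.

The paper is organized as follows: in Section~\ref{s1}, we fix notation and
count spanning trees. In Section~\ref{s2}, we use theorems of N.~Dowlin,
A.~Juh\'asz, and S.~Friedl, A.~Juh\'asz and J.~Rasmussen to bound $\kh(L)$ from
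below by the norm of a determinant with one variable for each face of
$G$.\footnote{For alternating diagrams this determinant was studied by
A.~Juh\'asz, T.~K\'alm\'an and J.~Rasmussen \cite{jkr}. In that case its terms
do not cancel.} Section~\ref{s3} contains an estimate for sparse polynomials in
one variable. In Section~\ref{s4}, we use it to eliminate the faces one at a
time. In Section~\ref{s5}, we deduce the results on Khovanov homology and
volume.

\section{Spanning tree model for twisted diagrams}\label{s1}

Throughout, $G$ is a simple $3$-connected graph embedded in $S^2\subset S^3$,
with $E$ edges and first Betti number $b$. Thus $G$ has $b+1$ faces, and
$b+3\leq E\leq 3b-3$. Every face is bounded by a cycle. The dual graph $G^*$ is
again simple and $3$-connected. In particular, two faces of $G$ share at most
one edge.

Let $n$ assign a non-zero integer $n_e$ to each edge $e$. We write
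\[
N:=\min_e|n_e|,\qquad N^+:=\max_e|n_e|.
\]
Let $R(n)$ be the surface which has a disk for each vertex of $G$ and a band
with $n_e$ right-handed half twists for each edge $e$. Let
$L(n):=\partial R(n)$, and let $D(n)$ be its obvious diagram. The surface $R(n)$
is orientable if and only if there is a function $\epsilon$ from the vertices to
$\{0,1\}$ such that
\begin{equation}\label{parity}
n_e\equiv\epsilon(v)-\epsilon(u)\pmod 2\qquad\mbox{for every edge $e=uv$.}
\end{equation}

For a link $L$ with a base point, $\kh(L)$ denotes the dimension of the reduced
Khovanov homology over $\mathbb Q$. Our estimates hold for every base point. By
the universal coefficient theorem, the lower bounds then hold over every field.

The black graph of $D(n)$ is obtained by subdividing each edge $e$ into $|n_e|$
edges. A spanning tree of it is given by a spanning tree $T$ of $G$, together
with one omitted small edge in each $e\notin T$. Hence \cite[Section~2]{we}
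gives
\begin{equation}\label{upper}
\kh(L(n))\leq\sum_{T}\prod_{e\notin T}|n_e|\leq 2^E(N^+)^b\leq(8N^+)^b.
\end{equation}
The determinant of $L(n)$ is the absolute value of the same sum with $|n_e|$
replaced by $n_e$. It is a lower bound for $\kh(L(n))$, but it may be useless.

\medskip
\noindent\begin{example}
For any $G$, choose proper colorings $\psi$ of the vertices and $h$ of the faces
with values in $\{0,1,2,3\}$. Let $m\geq 1$. For an edge $e$ from $u$ to $v$
with the face $r$ on its right and the face $l$ on its left, put
\[
n_e:=12m\,\frac{\psi(v)-\psi(u)}{h(r)-h(l)}.
\]
These numbers are even, and $4m\leq|n_e|\leq 36m$. The sum of $n_e(h(r)-h(l))$
around any face $r$ is zero. So $h$ is a non-constant vector in the kernel of
the unreduced Goeritz matrix, whence $\det L(n)=0$.
\end{example}

\noindent\begin{example}
Knots with orientable $R(n)$ occur for arbitrarily large $b$. Let $G$ be the
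wheel with $2m$ spokes. Let $n_e$ be even on every second spoke and odd on all
other edges. Then (\ref{parity}) can be solved. Exactly $3^m$ spanning trees of
$G$ contain all the even edges, so the determinant is odd and $L(n)$ is a knot.
\end{example}

\section{Determinant model for the sutured torsion}\label{s2}

In this section and in Section~\ref{s4}, we assume (\ref{parity}). Let $X$ be
the sutured manifold complementary to $R(n)$. It is a handlebody of genus $b$.
Let $\tau\in\mathbb Z[H_1(X)]$ be its sutured torsion, and let $\|\tau\|$ be the
sum of the absolute values of the coefficients of $\tau$. We list the known
results which we need.
\begin{itemize}
\item[(i)] For a link $L$ with $l$ components,
$2^{l-1}\kh(L)\geq\dim\widehat{HFK}(L;\mathbb Q)$ \cite[Corollary~1.7]{do}.
\item[(ii)] The group $\widehat{HFK}(L)$ is the sutured Floer homology of the
link exterior with meridional sutures. Decomposing along the Seifert surface
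exhibits $SFH(X)$ as a direct summand of it. For a knot, this is the summand
whose Alexander grading is the genus of the surface
\cite[Theorems~1.3 and~1.5]{ju}.
\item[(iii)] The coefficients of $\tau$ are the Euler characteristics of the
$\mathrm{Spin}^c$ summands of $SFH(X)$. Moreover, $\tau$ is the determinant of
the abelianized Fox matrix of the homomorphism of free groups
$\pi_1(R_-)\to\pi_1(X)$, where $R_-$ is a push-off of $R(n)$
\cite[Theorem~1.1 and Proposition~5.1]{fjr}.
\end{itemize}
Since $L(n)$ has at most $b+1$ components, we obtain\footnote{Over $\mathbb Q$,
the Floer differentials depend on a choice of orientations. The splittings and
Euler characteristics used here do not.}
\begin{equation}\label{floer}
2^b\kh(L(n))\geq\dim\widehat{HFK}(L(n);\mathbb Q)\geq\|\tau\|.
\end{equation}

We now write $\tau$ as a determinant with one row for each edge. It will be
necessary to allow more general data. Let $\Lambda$ be a finitely generated free
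abelian group, written multiplicatively. A {\it unit} is, up to sign, an element
of $\Lambda$ times a Laurent monomial in the indeterminates below. A
{\it labelled graph} is a connected plane graph $K$ together with
\begin{itemize}
\item a number $\epsilon(v)\in\{0,1\}$ for each vertex $v$;
\item a label $x_f$ for each face $f$, which is an indeterminate or $1$, such
that the two sides of each edge have different labels;
\item a unit $Y_e$ for each oriented edge $e$, which is inverted when $e$ is
reversed.
\end{itemize}
Introduce an unknown $\phi_v$ for each vertex and an unknown $\xi_f$ for each
face. For an edge $e$ from $u$ to $v$, with right face $r$ and left face $l$,
put
\begin{equation}\label{pq}
p_e^0:=\frac{\xi_l-\xi_r}{x_r-x_l},\qquad
p_e^1:=\frac{x_r\xi_l-x_l\xi_r}{x_r-x_l}=x_rp_e^0+\xi_r=x_lp_e^0+\xi_l.
\end{equation}
The {\it row} of $e$ is the linear form
\begin{equation}\label{row}
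\bigl(\phi_v-p_e^{\epsilon(v)}\bigr)-Y_e\bigl(\phi_u-p_e^{\epsilon(u)}\bigr).
\end{equation}
Reversing $e$ multiplies the row by a unit. By Euler's formula, the matrix of
all rows has two more columns than rows. We define $\Delta(K)$ to be the
determinant obtained after deleting one column $\phi_v$ and one column $\xi_f$.
For a single vertex, $\Delta(K)=1$.

Up to a unit, $\Delta(K)$ does not depend on $v$ and $f$. Indeed, both brackets
in (\ref{row}) vanish on the two vectors
\begin{equation}\label{kernel}
(\phi_v,\xi_f)=(1-\epsilon(v),\,-x_f),\qquad(\phi_v,\xi_f)=(\epsilon(v),\,1).
\end{equation}
Hence the maximal minors of the matrix are proportional, up to sign, to the
complementary $2\times2$ minors of (\ref{kernel}). For a vertex and a face, such
a $2\times 2$ minor is $1$ or $x_f$. We write $\doteq$ for equality up to a
unit.

We label $G$ with the function $\epsilon$ of (\ref{parity}), with independent
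indeterminates $x_f$, and with
\begin{equation}\label{Y}
Y_e:=x_r^{a_e}\,x_l^{a_e-n_e},\qquad
a_e:=\tfrac12\bigl(n_e+\epsilon(v)-\epsilon(u)\bigr).
\end{equation}

\begin{lemma}\label{l2.1}
$\Delta(G)$ is a Laurent polynomial, and $|\Delta(G)|\leq\|\tau\|$ whenever all
$x_f$ lie on the unit circle.
\end{lemma}
\begin{proof}
The manifold $X$ is the complement of a neighborhood of $G$. It retracts onto a
graph with one vertex above $S^2$, one vertex below $S^2$, and one edge through
each face. Fix a face $f_0$. Then $\pi_1(X)$ is free on the loops $\gamma_f$,
$f\neq f_0$, which go down through $f$ and up through $f_0$. To the downward
passage through $f$ we assign the affine map $s\mapsto x_fs+\xi_f$. This assigns
an affine map to every path.

Orient $R(n)$ so that the push-off of a vertex $v$ lies above $S^2$ exactly when
$\epsilon(v)=0$. The push-off of an edge $e$ spirals around $e$. It crosses $r$
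downwards $a_e$ times and $l$ upwards $n_e-a_e$ times, counted with sign, and it
meets no other face. By (\ref{pq}), the maps assigned to $r$ and to $l$ both
send $p_e^0$ to $p_e^1$. So the map assigned to $e$ is
\[
s\longmapsto p_e^{\epsilon(v)}+Y_e\bigl(s-p_e^{\epsilon(u)}\bigr),
\]
and (\ref{row}) is $\phi_v$ minus the image of $\phi_u$.

Put $\xi_{f_0}=0$ and $\phi_{v_0}=0$ for some vertex $v_0$. Use the rows of a
spanning tree to eliminate the other $\phi_v$. The pivots are units. Each of the
$b$ remaining rows is a unit times the translation part of the map assigned to
the corresponding free generator $w$ of $\pi_1(R_-)$. Up to a unit, the
coefficient of $\xi_f$ in this translation part is the abelianized Fox
derivative $\partial w/\partial\gamma_f$. By (iii), $\Delta(G)\doteq\tau$ under
the substitution $\gamma_f=x_f/x_{f_0}$, or under its inverse, depending on the
convention for composing paths.
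\end{proof}

\section{An estimate for sparse polynomials}\label{s3}

The terms of $\Delta(G)$ can cancel because the $Y_e$ are monomials in the same
variables which appear in (\ref{pq}). The next lemma will allow us to multiply
some of the $Y_e$ by new, independent variables, at a bounded cost. The idea of
cutting a polynomial at the gaps between its exponents is familiar from the
theory of lacunary polynomials (see \cite{le}).

We use Tur\'an's lemma in the following form \cite{na}. There is an absolute
constant $A$ with this property: if $P(\theta)$ is a linear combination of at
most $M$ functions $e^{i\omega\theta}$ with $\omega\in\mathbb R$, and
$J\subset J'$ are intervals, then
\begin{equation}\label{turan}
\sup_{J'}|P|\leq\bigl(A|J'|/|J|\bigr)^{M-1}\sup_J|P|.
\end{equation}
Let $I$ denote the arc $\{e^{i\theta}:1/N\leq\theta\leq2/N\}$.

\begin{lemma}\label{l3.1}
For each $k\geq1$ there is a constant $C_k$ with the following property. Let
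$N\geq C_k$ and $\alpha\in\mathbb Z^k$. Then there is a homomorphism $\pi$ from
$\mathbb Z^k$ onto a free abelian group $\Lambda'$ such that:
\begin{itemize}
\item[(a)] If $|\alpha_i|\geq N/4$, then $\pi$ is non-trivial on the $i$-th
basis vector.
\item[(b)] Let $Q_S$, for $S\in\{0,1\}^k$, be complex polynomials of degree at
most $k$. For a unitary character $\chi$ of $\Lambda'$, put
\[
Q^\chi(x):=\sum_S\chi(\pi S)\,x^{\alpha\cdot S}Q_S(x),
\]
and write $Q$ for the case of the trivial character. Let $0\leq j\leq k$, and
assume that every $Q^\chi$ is divisible by $(x-1)^j$. Then, for every $\chi$,
\[
\Bigl|\lim_{x\to1}\frac{Q^\chi(x)}{(x-1)^j}\Bigr|\leq C_kN^j\max_I|Q|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, implied constants depend only on $k$. Let $\Omega:=\{-1,0,1\}^k$.
Let $U(t)\subset\mathbb Q^k$ be the span of all $u\in\Omega$ with
$|\alpha\cdot u|\leq t$. Choose a basis of $U(t)$ among these vectors. By
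Cramer's rule, any $u\in\Omega\cap U(t)$ has coordinates of absolute value at
most $k!$ in this basis. Hence $|\alpha\cdot u|\leq Bt$, where $B:=k\cdot k!$.

Put $t_i:=N(10B)^{-i}$ for $0\leq i\leq k+1$. The spaces $U(t_i)$ decrease, so
$U(t_{i-1})=U(t_i)=:U$ for some $i$. With $\rho:=Bt_i=t_{i-1}/10$ we have, for
$u\in\Omega$,
\begin{equation}\label{gap}
|\alpha\cdot u|\leq\rho\quad\mbox{if }u\in U,\qquad\qquad
|\alpha\cdot u|>10\rho\quad\mbox{if }u\notin U.
\end{equation}
Moreover $\rho\leq N/10$ and $N=O(\rho)$. We take $C_k$ so large that
$\rho\geq k$. Let $\pi$ be the projection onto
$\Lambda':=\mathbb Z^k/(U\cap\mathbb Z^k)$. Then (a) follows from (\ref{gap}).

For $y\in\Lambda'$, let $Q_y$ be the sum of the terms $x^{\alpha\cdot S}Q_S$
with $\pi S=y$. Then $Q^\chi=\sum_y\chi(y)Q_y$. By orthogonality of characters,
each $Q_y$ is divisible by $(x-1)^j$. At most $2^k$ of the $Q_y$ are non-zero,
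so it suffices to bound $c_y:=\lim_{x\to1}Q_y(x)/(x-1)^j$.

Choose $S$ with $\pi S=y$ and put $m_0:=\alpha\cdot S$. By (\ref{gap}), the
exponents in $Q_y$ lie within $2\rho$ of $m_0$. The exponents in the other
$Q_{y'}$ have distance more than $9\rho$ from $m_0$. Fix a smooth function
$\eta$ which equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. Put
$\psi(t):=\binom tj\eta(t/\rho)$, and write
$\psi(t)=\int\hat\psi(\theta)e^{it\theta}d\theta$ and $Q=\sum q_mx^m$. The
number $c_y$ is the $j$-th Taylor coefficient of $x^{-m_0}Q_y$ at $x=1$.
Therefore
\begin{equation}\label{integral}
c_y=\sum_mq_m\psi(m-m_0)
=\int_{\mathbb R}\hat\psi(\theta)\,e^{-im_0\theta}\,Q(e^{i\theta})\,d\theta.
\end{equation}
The polynomial $Q$ has at most $M:=2^k(k+1)$ terms. By (\ref{turan}) and
$N=O(\rho)$,
\[
|Q(e^{i\theta})|=O\bigl((1+\rho|\theta|)^M\bigr)\max_I|Q|.
\]
The function $s\mapsto\rho^{-j}\psi(\rho s)$ is supported in $[-3,3]$, and its
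derivatives of order at most $M+2$ are $O(1)$. Hence
\[
|\hat\psi(\theta)|=O\bigl(\rho^{j+1}(1+\rho|\theta|)^{-M-2}\bigr).
\]
Inserting both bounds into (\ref{integral}) gives
$|c_y|=O(\rho^j)\max_I|Q|$, which proves (b).
\end{proof}

\section{Lower bound for the sutured torsion}\label{s4}

\begin{theorem}\label{t4.1}
There is an absolute constant $C_0$ such that $\|\tau\|\geq N^b/C_0^{\,b+1}$
whenever $R(n)$ is orientable and $N\geq C_0$.
\end{theorem}

To prove this, we send the variables $x_f$ to $1$ one after the other. Each
time, we first apply Lemma~\ref{l3.1}, which creates a pole at $x_f=1$, and then
pass to the leading coefficient. The difficulty is that $G$ may have large
faces, while Lemma~\ref{l3.1} can handle only a bounded number of exponents. We
deal with this by the order in which the faces are treated.

Suppose that the faces of $G$ are divided into {\it live} and {\it dead} ones.
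Let $H\subset G$ be the union of the boundaries of the live faces. A
{\it branch vertex} is a vertex of degree at least $3$ in $H$.

\begin{lemma}\label{l4.2}
If there is a live face, then there is a live face with at most $18$ branch
vertices on its boundary.
\end{lemma}
\begin{proof}
Let $\ell$ be the number of live faces. The other faces of $H$ correspond to the
components of the subgraph of $G^*$ induced by the dead faces. Let $d$ be their
number. We claim that $d\leq2\ell$. This is clear if $d\leq1$. If $d\geq2$, each
component has at least three live neighbors, because $G^*$ is $3$-connected.
Contracting the components, we get a simple planar bipartite graph with $\ell+d$
vertices and at least $3d$ edges. So $3d\leq2(\ell+d)$, as claimed.

Now discard the components of $H$ which are cycles, and suppress all vertices of
degree $2$. What remains is a plane graph with at most $\ell+d$ faces in which
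every vertex has degree at least $3$. It has at most $3(\ell+d)\leq9\ell$ edges,
hence at most $18\ell$ corners. So some live face has at most $18$ corners.
\end{proof}

Next we compute the leading coefficient. Let an element $\mu_e\in\Lambda$ be
given for each oriented edge, inverted when the edge is reversed. We regard each
component $K$ of $H$ as a labelled graph. A face of $K$ which is a live face $f$
of $G$ keeps its label $x_f$. Every other face of $K$ is called dead and gets
the label $1$. The unit $Y_e$ is $\mu_e$ times the monomial (\ref{Y}).

Let $f$ be a live face of $K$. Orient $\partial f$ so that $f$ lies on the
right. Let $A_1,\dots,A_c$ be the distinct dead faces of $K$ which share an edge
with $f$, and let $E_j$ be the set of edges between $f$ and $A_j$. Delete all
edges of $E_1\cup\dots\cup E_c$ from $K$, and let $K_1,\dots,K_s$ be the
components of the result. Apart from single vertices, these are the components
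which replace $K$ when $f$ is declared dead, and we label them accordingly. The
deletion merges $c+1$ faces into one, so it lowers the first Betti number
by~$c$.

\begin{lemma}\label{l4.3}
The function $(x_f-1)^c\Delta(K)$ is regular at $x_f=1$, and
\[
\lim_{x_f\to1}(x_f-1)^c\Delta(K)\doteq\delta\prod_{i=1}^s\Delta(K_i)
\]
for some $\delta\in\mathbb Z[\Lambda]$. If $\prod_{e\in E_j}\mu_e\neq1$ for
every $j$, then $\delta\neq0$.
\end{lemma}
\begin{proof}
Choose a vertex $v_i$ in each $K_i$, and delete the columns $\xi_f$ and
$\phi_{v_1}$. Substitute $\xi_{A_j}=(x_f-1)p_j$, where the $p_j$ are new
unknowns. This multiplies the determinant by $(x_f-1)^c$. All entries are now
regular at $x_f=1$, and we put $x_f=1$. By (\ref{pq}), the row of an edge
$e\in E_j$ from $u$ to $v$ becomes
\begin{equation}\label{limitrow}
(\phi_v-p_j)-\mu_e(\phi_u-p_j).
\end{equation}

Each $K_i$ contains a vertex of $\partial f$. So one face of $K_i$ contains $f$,
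the $A_j$ and all other $K_{i'}$, and the remaining faces of $K_i$ are faces of
$K$. Hence the rows of the edges of $K_i$ become the rows of the labelled graph
$K_i$, without the column of the face containing $f$. For different $i$ they
involve different unknowns, and they do not involve the $p_j$.

The rows of $K_i$ vanish on the sum of the two vectors (\ref{kernel}). This sum
has $\phi_v=1$ for all $v\in K_i$, and it is zero on the dead faces. For
$i\geq2$, replace the column $\phi_{v_i}$ by the corresponding combination of
the columns belonging to $K_i$. This does not change the determinant, and it
makes the matrix block triangular. The diagonal blocks are the matrices which
define the $\Delta(K_i)$, and one further square block. The latter consists of
the rows (\ref{limitrow}), in which $\phi$ is taken to be constant on each $K_i$
and zero on $K_1$. Let $\delta\in\mathbb Z[\Lambda]$ be its determinant.

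Consider a vector in the kernel of this block, over the field of fractions of
$\mathbb Z[\Lambda]$. Walk once around the face $A_j$, keeping it on the left.
The walk runs once through each edge of $E_j$, in the chosen direction, and its
other edges lie in the $K_i$. So the walk multiplies $\phi-p_j$ by
$\prod_{e\in E_j}\mu_e$. If this product is not $1$, then $\phi=p_j$ along the
whole walk. If this holds for every $j$, then $\phi$ takes the same value at
both ends of every edge of $K$. Hence $\phi=0$ and all $p_j=0$, which shows that
$\delta\neq0$.
\end{proof}

\noindent\begin{proofth}
Let $C_0:=2^{18}\max(1,C_1,\dots,C_{18})$, and assume $N\geq C_0$. For
$x,x'\in I$ we have
\begin{equation}\label{arc}
\tfrac12\leq N|x-1|\leq2,\qquad N|x-x'|\leq1.
\end{equation}

We kill the faces of $G$ in $b+1$ steps. At each stage we have a set of live
faces, a group $\Lambda=\prod_{g\ \mathrm{dead}}\Lambda_g$, elements
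$\mu_e\in\Lambda$, and a non-zero element $\gamma\in\mathbb Z[\Lambda]$. The
following condition will hold for every dead face $g$ of $G$:
\begin{itemize}
\item[$(*)$] The $\Lambda_g$-component of $\mu_e$ is trivial if $e$ does not lie
on $\partial g$. It is non-trivial if $e$ lies between $g$ and a live face.
\end{itemize}
To such a stage we assign the number
\begin{equation}\label{size}
\sigma:=\sup\,\Bigl|\,\gamma\cdot\prod_K\Delta(K)\cdot
\prod_eN(x_r-x_l)\Bigr|.
\end{equation}
Here $K$ runs over the components of $H$, and $e$ runs over the edges whose two
faces $r$ and $l$ are both live. The supremum is taken over all unitary
characters of $\Lambda$ and all pairwise distinct values in $I$ of the variables
of the live faces.

At the first stage all faces are live, $\Lambda$ is trivial and $\gamma=1$. By
Lemma~\ref{l2.1} and (\ref{arc}), we have $\sigma\leq\|\tau\|$. At the last
stage all faces are dead and $\sigma=\sup|\gamma|$. This is at least $1$, by
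Parseval's identity, since $\gamma$ is non-zero and has integer coefficients.

\medskip
{\it Construction of the next stage.} Choose a live face $f$ as in
Lemma~\ref{l4.2}, and let $K$ be the component containing $\partial f$. The
branch vertices divide $\partial f$ into $k\leq18$ arcs. (If there is no branch
vertex, we cut $\partial f$ at any one vertex.) We orient the arcs with $f$ on
the right. Let $g_i$ be the face of $K$ on the left of the $i$-th arc, and let
$\alpha_i$ be the sum of the $a_e$ along this arc. Suppose that $g_i$ is dead
for $k_0$ of the arcs and live for $k_1=k-k_0$ of them. If $g_i$ is live, the
arc is a single edge, because two faces of $G$ share at most one edge. In that
case $|\alpha_i|\geq(N-1)/2\geq N/4$.

Apply Lemma~\ref{l3.1} to $\alpha$, and put $\Lambda_f:=\Lambda'$. For each $i$,
choose one edge $e$ of the $i$-th arc and multiply $\mu_e$ by the image of the
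$i$-th basis vector under $\pi$. Then apply Lemma~\ref{l4.3} with these new
$\mu_e$, replace $\gamma$ by $\gamma\delta$, and declare $f$ dead. Condition
$(*)$ persists for the old dead faces, and it holds for $f$ by
Lemma~\ref{l3.1}(a).

We must check that $\delta\neq0$. Take an edge $e\in E_j$, and let $g$ be the
face of $G$ on its left. Then $g$ was dead before this step, and $e$ is the only
edge of $\partial f$ on $\partial g$. By $(*)$, the $\Lambda_g$-component of
$\prod_{e'\in E_j}\mu_{e'}$ is non-trivial. So Lemma~\ref{l4.3} gives
$\delta\neq0$.

\medskip
{\it Comparison of the two stages.} Let $\sigma$ and $\sigma'$ be the numbers
(\ref{size}) before and after the step, and let $c$ be as in Lemma~\ref{l4.3}.
We claim that
\begin{equation}\label{step}
\sigma'\leq C_0N^{-c}\sigma.
\end{equation}
Fix a unitary character of the old group $\Lambda$, and fix distinct values in
$I$ for the variables of the live faces other than $f$. Write $x$ for $x_f$. For
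a unitary character $\chi$ of $\Lambda_f$, let $\Delta^\chi(x)$ be the value of
$\Delta(K)$ formed with the new $\mu_e$. The trivial character gives the value
formed with the old $\mu_e$.

The interior vertices of an arc have degree $2$ in $K$, and all edges of the arc
lie between the same two faces of $K$. So we may eliminate the unknowns $\phi$
of these vertices. This replaces the rows of the $i$-th arc by a single row of
the form (\ref{row}), whose unit is the product of the $Y_e$ along the arc. That
product is $x^{\alpha_i}$, times the value of $\chi\circ\pi$ on the $i$-th basis
vector, times a number independent of $x$ and $\chi$. Multiply this row by
$x-x_{g_i}$. By (\ref{pq}), the coefficients in both brackets of (\ref{row})
become polynomials of degree at most $1$ in $x$. No other row involves $x$ or
$\chi$. Expanding the determinant in these $k$ rows, we find that
\[
Q^\chi(x):=\Delta^\chi(x)\prod_{i=1}^k(x-x_{g_i})
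\]
has the form considered in Lemma~\ref{l3.1}(b), for a suitable normalization of
the unit in $\Delta(K)$. Units have absolute value $1$ at all points considered.
By Lemma~\ref{l4.3}, every $Q^\chi$ is divisible by $(x-1)^{k_0-c}$.

Let $Z$ be the product of all factors in the old expression (\ref{size}) except
$\Delta(K)$ and the $k_1$ factors belonging to edges of $\partial f$. It does
not depend on $x$. The old expression has absolute value
$N^{k_1}|x-1|^{-k_0}|ZQ(x)|$. By (\ref{arc}) and continuity,
\[
|Z|\max_I|Q|\leq2^{k_0}N^{-k}\sigma.
\]
By Lemma~\ref{l4.3}, the new expression has absolute value
\[
|Z|\cdot\Bigl|\lim_{x\to1}\frac{Q^\chi(x)}{(x-1)^{k_0-c}}\Bigr|\cdot
\prod_{g_i\ \mathrm{live}}|1-x_{g_i}|^{-1}.
\]
By Lemma~\ref{l3.1}(b) and (\ref{arc}), this is at most
\[
C_kN^{k_0-c}\cdot2^{k_0}N^{-k}\sigma\cdot(2N)^{k_1}=2^kC_kN^{-c}\sigma,
\]
which proves (\ref{step}).

Each step lowers the first Betti number of $H$ by $c$, so the numbers $c$ add up
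to $b$. Multiplying the $b+1$ inequalities (\ref{step}), we obtain
$1\leq C_0^{\,b+1}N^{-b}\|\tau\|$.
\end{proofth}

\noindent\begin{remark}
Lemma~\ref{l4.3} is modelled on the iterated residues used in the theory of
hyperplane arrangements \cite{ot}. With $\mu_e=1$ there would be no pole, since
$\Delta(G)$ is a Laurent polynomial. The poles come from the characters supplied
by Lemma~\ref{l3.1}, and each order of a pole contributes one factor $N$.
\end{remark}

\section{Rank of Khovanov homology and hyperbolic volume}\label{s5}

Put $C:=2C_0^2$. From (\ref{upper}), (\ref{floer}) and Theorem~\ref{t4.1} we get
the following theorem. (For $N<C$ the lower bounds are trivial.)

\begin{theorem}\label{t5.1}
There is an absolute constant $C$ with the following property. For every
$3$-connected plane graph $G$ and every $n$ such that $R(n)$ is orientable,
\[
(N/C)^b\leq\kh(L(n))\leq(8N^+)^b.
\]
The lower bound also holds for $\dim\widehat{HFK}(L(n);\mathbb Q)$.
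\end{theorem}

Thus, if the twist numbers are comparable, $\log\kh(L(n))=b\log N+O(b)$,
uniformly in $G$ and in the signs. Theorem~\ref{t4.1} also shows that
$\tau\neq0$. By (ii) and (iii), the knot Floer homology of a knot $L(n)$ is then
non-zero in the Alexander grading $b/2$. Since knot Floer homology vanishes
above the genus \cite{os}, we obtain:

\begin{corollary}\label{c5.2}
If $R(n)$ is orientable, $L(n)$ is a knot and $N\geq C$, then $R(n)$ is a
Seifert surface of minimal genus.
\end{corollary}

We now turn to the volume. A link with a prime, twist-reduced diagram which has
$t\geq2$ twist regions, each with at least $7$ crossings, is hyperbolic. Its
volume lies between $0.70735\,(t-1)$ and $10v_3(t-1)$, where
$v_3=1.0149\ldots$ \cite[Theorem~1.2]{fkp}. (The upper bound is due to I.~Agol
and D.~Thurston.) Since $G$ is simple and $3$-connected, $D(n)$ is prime and
twist-reduced, with $t=E$. Hence, for $N\geq7$,
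\begin{equation}\label{volume}
0.7\,b<\vol(L(n))<30.5\,b.
\end{equation}

\begin{theorem}\label{t5.3}
There is an absolute constant $N_0$ with the following property. Let $G$ be a
$3$-connected plane graph, let $R(n)$ be orientable, and let $N\geq N_0$. Then
$L(n)$ is hyperbolic and
\[
\vol(L(n))<2\pi\log\kh(L(n)).
\]
The same inequality holds for the dimension of knot Floer homology. If moreover
$N^+\leq N^2$, then
\[
\tfrac1{61}\vol(L(n))\leq\frac{\log\kh(L(n))}{\log N}\leq5\vol(L(n)).
\]
\end{theorem}
\begin{proof}
Take $N_0:=\max(130\,C,\,C^2)$. Since $2\pi\log130>30.5$, the first two
statements follow from Theorem~\ref{t5.1} and (\ref{volume}). If $N^+\leq N^2$,
Theorem~\ref{t5.1} gives $N^{b/2}\leq\kh(L(n))\leq N^{3b}$, and we use
(\ref{volume}) again.
\end{proof}

Without orientability, we still get the right order of growth, but the threshold
is no longer uniform:

\begin{theorem}\label{t5.4}
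Let $G$ be a $3$-connected plane graph, and let $n$ be arbitrary. If
$N^+\leq\lambda N$ and $N\geq(48\,C\lambda)^b$, then
$\kh(L(n))\geq\frac12(N/C)^b$.
\end{theorem}
\begin{proof}
Increase the odd numbers $|n_e|$ by one, one edge at a time. In the end all
twist numbers are even, so Theorem~\ref{t5.1} applies. Consider the crossing
added to an edge $e$. One smoothing of it gives the previous link. The other
gives, after Reidemeister moves of type~1, the link belonging to the connected
graph $G-e$, whose first Betti number is $b-1$. By the skein exact sequence and
the count in (\ref{upper}), each step changes $\kh$ by at most
$8^b(2\lambda N)^{b-1}$. There are at most $3b$ steps. Since $b\geq 3$, we have
$6b\leq3^b$, so the total change is at most $\frac12(48\lambda)^bN^{b-1}$. By
assumption, this is at most $\frac12(N/C)^b$.
\end{proof}

\noindent\begin{remark}
Orientability enters only through Section~\ref{s2}, where it provides one
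variable for each face. We do not know whether Theorem~\ref{t5.1} holds without
it. Some connectivity assumption is needed: if an edge with twist number $N$ is
in series with an edge with twist number $-N$, the two twist regions cancel.
\end{remark}

\end{document}
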